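# Idempotent involutive residuated lattices: structure and decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all idempotent involutive residuated lattices, without assuming finiteness, commutativity or distributivity. Their category is equivalent to a category of dual Brouwerian algebras equipped with an automorphism and a map into a generalized Boolean algebra. All operations are given by explicit formulas. We deduce the distributivity conjecture of Jipsen, Tuyt and Valota, show that every finite member is commutative, and determine the possible positive cones. We then prove that the universal theory of the variety is decidable, although the finite model property fails.

## 1. Introduction and results

An *involutive residuated lattice* is an algebra $(A,\wedge,\vee,\cdot,{}^\ell,{}^r,1)$ that is a lattice and a monoid and satisfies $x^{\ell r}=x=x^{r\ell}$ and

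$$xy\le 0\iff x\le y^\ell\iff y\le x^r, \tag{1}$$

where $0=1^\ell=1^r$. Its residuals are $x\backslash z=(z^\ell x)^r$ and $z/y=(yz^r)^\ell$. Let $\mathsf{IdInRL}$ be the finitely based variety of those satisfying $xx=x$. These algebras model noncommutative multiplicative-additive linear logic with contraction and mingle.

### Previous work

The commutative distributive members are the Sugihara monoids, studied by Dunn [3]. Categorical equivalences for them are due to Galatos and Raftery and to Fussner and Galatos; see [8, 4].

Jipsen, Tuyt and Valota [14] dropped distributivity. They partitioned each commutative member into Boolean algebras and obtained the *finite commutative* members by iterated gluing. They proved that the multiplicative semilattice of such a finite member is distributive, and conjectured this for all commutative members.

Gil-Férez, Jipsen and Sugimoto [10] decomposed locally integral involutive partially ordered semigroups into Płonka sums. Their conference abstract [11] concerns the gluings that produce commutative members of $\mathsf{IdInRL}$, and may overlap with the commutative case of Theorem A. The decomposition in [10] and its extensions [1, 13] assume $x/x=x\backslash x$, which in $\mathsf{IdInRL}$ forces commutativity.

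Without commutativity, structure theorems are known for chains and for conic algebras, in which every element is comparable with $1$ [5, 6, 9]. Gil-Férez showed that the identity $x^\ell=x^r$ implies commutativity (see [14, §2]).

### The classifying data

A **base** is a distributive lattice $D$ with least element $1$, an operation $-$ satisfying $p-q\le u\iff p\le q\vee u$, and an automorphism $\sigma$ satisfying

$$p\le \sigma p\vee\sigma^{-1}p. \tag{2}$$

A **system** $\mathcal S$ consists of a base $D$, a generalized Boolean algebra $\mathfrak B$, and a map $a:D\to\mathfrak B$ satisfying the axioms below. We treat $\mathfrak B$ as a ring of sets, call the elements of these sets *tokens*, and think of $a(p)$ as the tokens alive at $p$.

* **(S1)** $a(\sigma p)=a(p)$, and $a(p)\cap a(q)\subseteq a(u)$ whenever $p\wedge q\le u\le p\vee q$.
* **(S2)** $a(p\vee q)\subseteq a(p)\cup a(q)\subseteq a(p\wedge q)\cup a(p\vee q)$.
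* **(S3)** If $b\in\mathfrak B$ and $b\subseteq a(p)$ for some $p$, there is a least such $p$, written $\pi(b)$.
* **(S4)** If $q\le p\le q\vee(\sigma p\wedge\sigma^{-1}p)$ and $a(p)\subseteq a(q)$, then $p=q$.
* **(S5)** Each $b\in\mathfrak B$ is covered by finitely many sets $a(p)$.

A morphism of systems consists of a homomorphism $f$ of bases and a homomorphism $g$ of generalized Boolean algebras with $ga=a'f$ and $f\pi=\pi'g$.

Call $(s,t)\in D^2$ *admissible* if $s\wedge\sigma s\le t\le s\vee\sigma s$. Let $\mathbf A(\mathcal S)$ be the set of triples $(s,t,b)$ with $(s,t)$ admissible, $b\in\mathfrak B$ and $b\subseteq a(s\vee t)$.

For $x=(s,t,b)$ and $y=(s',t',b')$ we always write

$$m=s\vee t,\quad m'=s'\vee t',\quad M=m\vee m',\quad \bar b=a(m)\setminus b,\quad \bar b'=a(m')\setminus b'.$$

Where more triples occur we use subscripts. Put $\alpha p=p\wedge\sigma^{-1}p$ and $\beta p=p\wedge\sigma p$, and define

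$$xy=\big(s\vee(s'-m)\vee\alpha M,\ \ t'\vee(t-m')\vee\beta M,\ \ (b\cup b')\cap a(M)\big), \tag{3}$$

$$x^r=(t,\sigma s,\bar b),\qquad x^\ell=(\sigma^{-1}t,s,\bar b),\qquad 1=(1,1,\varnothing).$$

Declare $x\le y$ when the following hold.

* **(O1)** $s\le s'\vee\sigma^{-1}t$ and $t'\le t\vee s'$.
* **(O2)** $t\le t'\vee\sigma s$ and $s'\le s\vee t'$.
* **(O3)** $a(M)\subseteq b\cup\bar b'$.

### Results

**Theorem A.** *The construction $\mathcal S\mapsto\mathbf A(\mathcal S)$ is an equivalence between the category of systems and $\mathsf{IdInRL}$. The base of an algebra $A$ is its positive cone $A^+=\{p:p\ge1\}$ with $\sigma p=p^{rr}$. The first two coordinates of $x\in A$ are $x/x$ and $x\backslash x$.*

**Theorem B.** *Let $A\in\mathsf{IdInRL}$.*

1. *$A$ is commutative iff it satisfies $x/x=x\backslash x$, iff $\sigma$ is the identity on $A^+$. Otherwise $A^+$ contains an infinite $\sigma$-orbit and a chain of type $\mathbb Z$. In particular, every finite member is commutative.*
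2. *The greatest semilattice quotient of $(A,\cdot)$ is a distributive lattice. In particular, the conjecture of [14, §7.1] holds.*

**Theorem C.** *Every base is the positive cone of a member of $\mathsf{IdInRL}$.*

**Theorem D.** *The universal theory of $\mathsf{IdInRL}$ is decidable. Hence so are its equational theory and its uniform word problem.*

For an example, take the chain $\mathbb Z$ with a least element adjoined, let $\sigma$ be translation by $k\ge1$, and use no tokens. For $k=1$ this gives one of the noncommutative chains of [6]. For $k\ge2$ it gives noncommutative algebras that are not conic. By Theorem B, the variety is therefore not generated by its finite members. Theorem D also contrasts with the undecidability of the full Lambek calculus with contraction [2].

The use of local units comes from [12, 14], and Lemmas 4.1 and 4.2 extend ideas of [14]. The main new structural ingredients are inequality (2) and the use of two different local units.

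## 2. From systems to algebras

Call a prime filter $F$ of a base *rising* if $\sigma F\subseteq F$, *falling* if $\sigma^{-1}F\subseteq F$, and *fixed* if it is both. Every prime filter is rising or falling. Otherwise there are $p,q\in F$ with $\sigma p,\sigma^{-1}q\notin F$, and $p\wedge q$ violates (2).

Let $D_\uparrow$ be the quotient lattice that identifies elements lying in the same rising prime filters, and define $D_\downarrow$ likewise. Both inherit $\sigma$, and an inequality holds in $D$ iff it holds in both.

* In $D_\uparrow$ we have $p\le\sigma p$, $\alpha=\sigma^{-1}$ and $\beta=\mathrm{id}$. Admissibility reads $s\le t\le\sigma s$, and (O2) is automatic.
* In $D_\downarrow$ we have $\sigma p\le p$, $\alpha=\mathrm{id}$ and $\beta=\sigma$. Admissibility reads $\sigma s\le t\le s$, and (O1) is automatic.

The next facts are immediate in these quotients. The maps $\alpha,\beta$ are lattice endomorphisms with $\alpha p\vee\beta p=p$. Admissibility is equivalent to each of the conditions

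$$t\le s\vee\sigma s\ \text{ and }\ s\le t\vee\sigma^{-1}t; \tag{4a}$$

$$\alpha m\le s\ \text{ and }\ \beta m\le t. \tag{4b}$$

Admissible pairs include all $(p,p)$. They are closed under coordinatewise joins and meets, both of which are preserved by $(s,t)\mapsto s\vee t$. They are also closed under $(s,t)\mapsto(t,\sigma s)$ and its inverse.

For admissible $(s,t)$, (S1) gives $a(s)\subseteq a(t)\subseteq a(\sigma s)=a(s)$. Applying this also to $(s,s\vee t)$ and $(s,s\wedge t)$ gives

$$a(s)=a(t)=a(s\vee t)=a(s\wedge t). \tag{5}$$

The definitions have a *mirror symmetry*: exchange the first two coordinates and the two negations, invert $\sigma$, and reverse products.

**Lemma 2.1.** *Assume only (S1). The triples form an idempotent monoid, and the negations are mutually inverse. With $Z=\{(p,\sigma p,a(p)):p\in D\}$,*

$$x\le y\iff xy^r\in Z\iff y^\ell x\in Z.$$

*Consequently $Z=\{x:x\le0\}$, and (1) holds.*

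*Proof.* The first two coordinates in (3) have join $M$ and satisfy (4b). Idempotence and the unit laws follow from (4b).

For associativity, use $(p\vee q)-u=(p-u)\vee(q-u)$ and $(p-q)-u=p-(q\vee u)$. Both bracketings of $xyz$ then have first coordinate

$$s\vee(s'-m)\vee(s_z-M)\vee\alpha(M\vee m_z).$$

The second coordinate is symmetric. By (S1), the third is $(b\cup b'\cup b_z)\cap a(M\vee m_z)$ for both. The negations are well defined and mutually inverse by (5).

A triple $x$ lies in $Z$ iff $x=(\alpha m,\beta m,a(m))$. Put $m''=t'\vee\sigma s'$ and $L=m\vee m''$. We examine the coordinates of $xy^r$.

The first equals $\alpha L$ iff $s\le\alpha L$ and $t'\le m\vee\alpha L$. This is automatic in $D_\downarrow$. In $D_\uparrow$, where $\alpha L=\sigma^{-1}t\vee s'$, it is (O1).

The second equals $\beta L$ iff $\sigma s'\le\beta L$ and $t\le m''\vee\beta L$. This is automatic in $D_\uparrow$. In $D_\downarrow$, where $\beta L=\sigma s\vee\sigma t'$, it is (O2).

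By (5), $a(L)=a(s\vee t')=a(s\vee s')=a(M)$. So the third equals $a(L)$ iff (O3) holds.

This proves the first equivalence, and the other is its mirror image. ∎

Now let $\mathcal S$ be a system. For a token $c$, let $\operatorname{sg}_c x$ be $-1$ if $c\in b$, $+1$ if $c\in\bar b$, and $0$ otherwise. If $c\in a(M)$, the signs of $x$ and $y$ are not both zero, by (S2). So (O3) says that $\operatorname{sg}_c x\le\operatorname{sg}_c y$ for all $c\in a(M)$. If $p\ge M$ and $c\in a(p)\setminus a(M)$, both signs are zero by (S1). Hence

$$x\le y,\quad p\ge M,\quad c\in a(p)\quad\Longrightarrow\quad \operatorname{sg}_c x\le\operatorname{sg}_c y. \tag{6}$$

**Lemma 2.2.** *The relation $\le$ is a partial order.*

*Proof.* Reflexivity is clear. Let $x\le y\le z$. We first show that $m_y\le m_x\vee m_z$. Put $q=m_x\vee m_z$ and $p=q\vee m_y$.

From $s_y\le s_z\vee\sigma^{-1}t_y$ and $t_y\le t_x\vee s_y$ we get $p\le q\vee\sigma^{-1}p$. Symmetrically, $p\le q\vee\sigma p$. If $c\in a(p)\setminus a(q)$, then $x$ and $z$ have sign zero by (S1). So does $y$ by (6), contradicting (S2). Thus $a(p)\subseteq a(q)$, and (S4) gives $p=q$.

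Now (6) gives (O3) for $x,z$. In $D_\uparrow$ we have

$$\sigma^{-1}t_y\le\sigma^{-1}t_x\vee\sigma^{-1}t_z\le\sigma^{-1}t_x\vee s_z,$$

so $s_y\le s_z\vee\sigma^{-1}t_x$. Therefore, still in $D_\uparrow$,

$$s_x\le s_y\vee\sigma^{-1}t_x\le s_z\vee\sigma^{-1}t_x,\qquad t_z\le t_y\vee s_z\le t_x\vee s_y\vee s_z\le t_x\vee s_z.$$

This is (O1) for $x,z$, and (O2) is symmetric.

Finally, if $x\le y\le x$, the first step gives $m=m'$. Then (O3) gives $b=b'$, and (O1) gives $s\le s'\vee\alpha m=s'$. By symmetry, $x=y$. ∎

**Lemma 2.3.** *Put $x^+=(s-\sigma^{-1}t)\vee(t-\sigma s)\vee\pi(\bar b)$, $u=x^+\vee y^+$ and $n=m\wedge m'$. The join of $x$ and $y$ is*

$$z=\big((s\wedge s')\vee u,\ \ (t\wedge t')\vee u,\ \ (a(n)\cap a(n\vee u))\setminus(\bar b\cup\bar b')\big).$$

*Proof.* This is a triple with $m_z=n\vee u$. Conditions (O1) and (O2) for $x,z$ are immediate. Let $c\in a(m\vee m_z)$. If $c\in\bar b$, then $c\in a(m_z)$ by (S1), since $\pi(\bar b)\le m_z$. Hence $c\in\bar b_z$. If $c\in b_z$, then $c\in a(n)$, so $c\in a(m)\setminus\bar b=b$. Thus $x\le z$, and likewise $y\le z$.

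Suppose $x,y\le w$, and put $v=s_w\wedge t_w$. Checking in $D_\uparrow$ and $D_\downarrow$ gives $s\le v\vee\sigma^{-1}t$ and $t\le v\vee\sigma s$.

Each $c\in\bar b$ lies in $a(m\wedge v)$ or in $a(m\vee v)=a(m\vee m_w)$, by (S2) and (5). In the latter case (O3) gives $c\in a(m_w)=a(v)$, so again $c\in a(m\wedge v)$. Hence $x^+\le v$. The same holds for $y$, so $u\le v$. Now (O1) and (O2) for $z,w$ follow by distributivity.

For (O3), let $c\in a(m_z\vee m_w)$.

Suppose $c\in b_w$. If $c\in a(m\vee m_w)$, then $c\in b$ because $x\le w$. Otherwise $c\notin a(m)$ by (S1), and $c\in a(m\wedge m_w)$ by (S2). In both cases $c\in a(m\wedge m_w)\setminus\bar b$. The same holds for $y$. So (S1) gives $c\in a(n\wedge m_w)$, and then $c\in a(n)\cap a(m_z)$. Thus $c\in b_z$.

Suppose $c\in\bar b_z$. By (S2), either $c\in a(u)$ or $c\in a(n)$. In the second case $c\in\bar b\cup\bar b'$, so again $c\in a(u)$ by (S1). Since $u\le m_w$, we get $c\in a(m_w)$. By the previous paragraph, $c\in\bar b_w$. Hence $z\le w$. ∎

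By (1) the negations are order-reversing bijections, so meets exist as well. Thus $\mathbf A(\mathcal S)\in\mathsf{IdInRL}$.

## 3. The positive cone

Fix $A\in\mathsf{IdInRL}$ and put $D=A^+$. We use the following standard facts [7]. Products distribute over joins, the negations are dual lattice automorphisms, and $\sigma x=x^{rr}$ is an automorphism of $A$. Reversing products and exchanging the negations gives another member of the variety, so mirror arguments are available.

Idempotence gives $x\wedge y\le xy\le x\vee y$ and $0\le1$. Hence multiplication is join above $1$ and meet below $1$.

We also use McLean's theorem [15]. In an idempotent semigroup, the relation $x\mathrel{\mathcal D}y$ defined by $xyx=x$ and $yxy=y$ is the least congruence with semilattice quotient. So products with the same set of factors are $\mathcal D$-related. Commuting $\mathcal D$-related elements are equal.

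Both $x(xx^r)$ and $(xx^r)x^r$ are below $0$, so $xx^r=x\wedge x^r$. Symmetrically, $x^\ell x=x^\ell\wedge x$. Thus the elements

$$\lambda x=x/x=x^\ell\vee x,\qquad \rho x=x\backslash x=x\vee x^r,\qquad \mu x=\lambda x\vee\rho x$$

of $D$ satisfy, for $p\in D$,

$$\begin{gathered}
p\le\lambda x\iff px=x,\qquad p\le\rho x\iff xp=x,\\
\lambda x\le p\iff p^r\le x\le p,\qquad \rho x\le p\iff p^\ell\le x\le p,\\
\lambda(x^r)=\rho x,\quad \rho(x^r)=\sigma\lambda x,\quad xx^r=(\lambda x)^r,\quad x^\ell x=(\rho x)^\ell.
\end{gathered} \tag{7}$$

In particular $\lambda p=\rho p=p$, $pp^r=p^r$ and $p^\ell p=p^\ell$. We also have

$$x\le y^\ell\vee xy,\qquad x\le y^r\vee yx. \tag{8}$$

Indeed, $(y^\ell\vee xy)^r=y\wedge(xy)^r\le y(xy)^r$, and $xy(xy)^r\le0$. The second inequality is symmetric.

**Lemma 3.1.** *$D$ is a base with $p-q=1\vee pq^r$, and every pair $(\lambda x,\rho x)$ is admissible.*

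*Proof.* The lattice $D$ is dual to $\{x:x\le0\}$, where meet is multiplication, so it is distributive. By (8), $p\le q\vee pq^r$. Conversely, if $p\le q\vee u$ with $u\in D$, then $pq^r\le qq^r\vee uq^r\le u$.

The elements $p^r,p^\ell\le1$ commute, so

$$p^rpp^\ell=(p^rpp^\ell)^2=p^r(pp^r)(p^\ell p)p^\ell=p^rp^\ell\le0.$$

Thus $p^rp\le\sigma^{-1}p$, and (8) gives $p\le\sigma p\vee p^rp\le\sigma p\vee\sigma^{-1}p$.

Finally, $\rho x=x\vee x^r\le\lambda x\vee\sigma\lambda x$. Together with its mirror image, this is (4a). ∎

For $p\in D$, put $A_p=\{x:\mu x\le p\}=[p^\ell\vee p^r,\,p]$. As an interval, it is closed under joins and products.

**Lemma 3.2.** *Let $(s,t)=(\lambda x,\rho x)$ and $(s',t')=(\lambda y,\rho y)$. Then $\mu(xy)=M$, and $\lambda(xy),\rho(xy)$ are the first two coordinates of (3).*

*Proof.* Put $z=xy=sxts'yt'$. Since $z\in A_M$, we have $\mu z\le M$. Each $q\in\{s,t,s',t'\}$ is a factor of $z$, so $zqz=z$ and $qz\le\rho z$. By (8), $q\le z^\ell\vee qz\le\mu z$. Hence $\mu z=M$.

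We have $s\le\lambda z$ by (7), and $\alpha M\le\lambda z$ by (4b). Moreover,

$$y^\ell\le s'\wedge\sigma^{-1}t'\le\alpha M,\qquad y\le x^r\vee z\le m\vee\lambda z.$$

So $s'-m\le\lambda z$. Conversely,

$$z^\ell\le x^\ell\vee y^\ell\le s\vee\alpha M,\qquad z\le xs'\le x\big(t\vee s\vee(s'-m)\big)\le s\vee(s'-m).$$

This proves the formula for $\lambda z$. The formula for $\rho z$ is symmetric. ∎

## 4. The tokens of an algebra

For $p\in D$, let $Q_p=\{x\le p:px=x=xp\}$. This set is closed under joins and products, and $xy=x\wedge y$ on it. So it is a distributive lattice with top $p$.

The map $x\mapsto pxp$ from $\{x:x\le p\}$ to $Q_p$ preserves joins. It also preserves products, because $pxyp$ and $(pxp)(pyp)$ commute and are $\mathcal D$-related. Put

$$o_p=p(p^\ell\vee p^r)p=pp^\ell\vee p^rp,\qquad B_p=\{x:\lambda x=\rho x=p\}.$$

By (7), $B_p=Q_p\cap A_p=\{x\in Q_p:o_p\le x\}$, and $x\mapsto pxp$ retracts $A_p$ onto $B_p$.

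**Lemma 4.1.** *$B_p$ is a Boolean algebra, in which the complement of $x$ is $px^\ell\vee x^rp$.*

*Proof.* By (7), both $px^\ell$ and $x^rp$ lie in $Q_p$. Their join $x'$ is above $o_p$. We have $x\vee x'\ge x\vee x^r=p$ and

$$x\wedge x'=px^\ell x\vee xx^rp=pp^\ell\vee p^rp=o_p.\qquad∎$$

A *character* of $A_p$ is a nonconstant map $\chi:A_p\to\{0,1\}$ preserving joins and products. It satisfies $\chi(1)=\chi(p)=1$, so $\chi(x)=\chi(pxp)$. Hence characters correspond to ultrafilters of $B_p$, and $\chi(o_p)=0$.

**Lemma 4.2.** *For $p\le q$ in $D$, let $w_{pq}=(q\backslash p)/q$ and $k_{pq}=w_{pq}\vee o_p$.*

1. *$k_{pq}$ is the least $x\in B_p$ with $qxq=q$.*
2. *A character $\chi$ of $A_p$ extends to $A_q$ iff $\chi(k_{pq})=1$. The extension is unique.*
3. *$k_{pq}\wedge k_{pq'}\le k_{p,q\vee q'}$ for $q,q'\ge p$.*
4. *$k_{pq}=p$ if $q=p\vee\sigma p$ or $q=p\vee\sigma^{-1}p$.*

*Proof.* Write $w=w_{pq}$ and $k=k_{pq}$. The element $w$ is the largest with $qwq\le p$. Since $qwq$ has the same property, $qw=w=wq$, and so $w\in Q_p\cap Q_q$.

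Define a lattice homomorphism $\psi:B_q\to B_p$ by $\psi(y)=yw\vee o_p$. Then $\psi(q)=k$. We claim that for $x\in B_p$ and $y\in B_q$,

$$\psi(qxq)=x\wedge k,\qquad q\psi(y)q=y\vee qo_pq. \tag{9}$$

The first equation follows from $qxqw=qxw=qwx=wx$.

For the second, put $w_1=(p^\ell q)^r=q\backslash p$ and $w_2=(qp^r)^\ell=p/q$. Then $w_1,w_2\le p$ and $w_1w_2\le w$. By (8), $q\le w_1\vee p^\ell q$ and $q\le w_2\vee qp^r$. Multiplying these gives

$$q\le w_1w_2\vee qp^r\vee p^\ell q\le w\vee qo_pq.$$

By distributivity of $Q_q$, we get $q\psi(y)q=yw\vee qo_pq=y\vee qo_pq$.

Part 1 follows from (9). If $\chi'$ extends $\chi$, then (9) gives $\chi'(y)=\chi(\psi y)$ on $B_q$. This proves uniqueness and $\chi(k)=1$. Conversely, if $\chi(k)=1$, then $y\mapsto\chi(\psi(qyq))$ extends $\chi$, by (9).

For part 3, the elements $w_{pq}$ and $w_{pq'}$ commute. Their product is below $p$ and is fixed by multiplication on either side by $q$ and by $q'$. Hence it is below $w_{p,q\vee q'}$.

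For part 4, let $q=p\vee\sigma p$ and $z=o_p^rp\in Q_p$. Since $\rho(o_p^r)=\sigma p$, we have $zq=z$. Thus

$$z=zqz=zqkqz=zkqz=kzqz=kz.$$

So $k\ge o_p\vee z\ge o_p\vee o_p^r=p$. The other case is symmetric. ∎

For an ideal $I$ of $D$, put $A_I=\bigcup_{p\in I}A_p$. A *token of $A$* is a nonconstant map $c:A_I\to\{0,1\}$ that preserves joins and products and has no proper extension of this kind. Write $I(c)$ for its ideal.

By parts 2 and 3, the extensions of a character form a directed family. Their union shows that **every character extends to exactly one token**. By part 4, $I(c)$ is closed under $\sigma^{\pm1}$. Hence the domain of $c$ is closed under both negations.

**Lemma 4.3.** *If $c$ is a token and $p\in I(c)$, then $c(p^\ell)=c(p^r)$.*

*Proof.* By symmetry, suppose $c(p^\ell)=1$ and $c(p^r)=0$. Then $c(o_p)=1$, and $o_po_p^r=p^r$ gives $c(o_p^r)=0$.

Since $o_p^r\vee\sigma o_p\ge1$ and $\sigma o_p=o_{\sigma p}$, we get $c(o_{\sigma p})=1$. As $(\sigma p)^\ell=p^r$, this forces $c((\sigma p)^r)=1$. But (2) gives

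$$(\sigma p)^rp^\ell=(\sigma p\vee\sigma^{-1}p)^r\le p^r,$$

so $c(p^r)=1$, a contradiction. ∎

Define

$$a(p)=\{c:p\in I(c),\ c(p^r)=0\},\qquad N(x)=\{c:\mu x\in I(c),\ c(x)=0\}.$$

By Lemma 4.3, $a(p)$ consists of the tokens that restrict to characters of $A_p$. Hence $N(x)\subseteq a(\mu x)$. By Stone's theorem, $N$ is a dual isomorphism from $B_p$ onto a field of subsets of $a(p)$.

On $I(c)$, the map $p\mapsto c(p^r)$ exchanges joins and meets. It is $\sigma$-invariant by Lemma 4.3. This proves (S1) and the first inclusion in (S2).

Let $\mathfrak B$ be the ring of sets generated by all $N(x)$. Then (S5) holds. For $y\in A$ and $q=p\vee\mu y$, Lemma 4.2 and its proof give

$$N(y)\cap a(p)=N(\psi(qyq))\setminus N(k_{pq}).$$

Therefore **the members of $\mathfrak B$ contained in $a(p)$ are exactly the sets $N(x)$ with $x\in B_p$**.

## 5. Proof of Theorem A

Define $\Phi(x)=(\lambda x,\rho x,N(x))$. Since (S1) holds, Lemma 2.1 applies to the triples over $(D,\mathfrak B,a)$.

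**Operations.** By Lemma 3.2 and the definition of $N$, the map $\Phi$ preserves products and $1$. For $c\in a(\mu x)$, (5) and (7) give $c(x\vee x^r)=1$ and $c(xx^r)=0$. Hence $N(x^r)=a(\mu x)\setminus N(x)$, and $\Phi$ preserves the negations.

**Injectivity.** Suppose $\Phi(x)=\Phi(y)=(s,t,b)$. The elements $mxm$ and $mym$ of $B_m$ have the same image under $N$, so they are equal. Since $x=sxt$ and $m=st$, we have $x\mathrel{\mathcal D}mxm$, and likewise for $y$. Thus $x\mathrel{\mathcal D}y$, and $x=xyx\le syt=y$. Symmetrically, $y\le x$.

**Surjectivity.** Let $(s,t,b)$ be a triple. By (7), an element $x$ has $\lambda x=s$ and $\rho x=t$ iff

$$sx=x=xt\quad\text{and}\quad s^r\vee t^\ell\le x\le s\wedge t.$$

The element $o_{s,t}=s^rt\vee st^\ell$ satisfies these conditions. The only nontrivial inequalities are $s^rt\le s$ and its mirror image. The former is equivalent to $s^\ell s^rt\le0$, that is, to $t\le s\vee\sigma s$. So both follow from (4a).

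By (5) and Lemma 4.3, $N(o_{s,t})=a(m)$. Consequently $u=(o_{t,\sigma s})^\ell$ has $\Phi(u)=(s,t,\varnothing)$.

Choose $y\in B_m$ with $N(y)=b$, and put $x=uyu\vee o_{s,t}$. Since $uyu\le utsu=u$, this element satisfies the displayed conditions. Also $c(x)=c(y)$ for all $c\in a(m)$. So $\Phi(x)=(s,t,b)$.

**Order.** The elements below $0$ are the $p^r$ with $p\in D$, so $\Phi$ maps them onto $Z$. By (1) and Lemma 2.1, $\Phi$ preserves and reflects $\le$.

**The remaining axioms.** Identify $A$ with the set of triples, so that $p=(p,p,\varnothing)$. The hypotheses of (S4) give (O1)–(O3) for $p\le q$. This proves (S4).

For $b\subseteq a(p)$ in $\mathfrak B$, let $x=(p,\sigma p,a(p)\setminus b)$. By (O1)–(O3) and the first inclusion in (S2), each $q\in D$ satisfies

$$x\le q\iff b\cap a(p\vee q)\subseteq a(q).$$

Thus $x\vee1$ is the least $q\le p$ with $b\subseteq a(q)$. By (S1) it is the least such $q$ in $D$. This proves (S3), with $\pi(b)=x\vee1$.

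Taking $b=a(p)\setminus a(p\vee q)$ gives $x\le p$ and $x\le q$. So $x\le p\wedge q$, and $b\subseteq a(p\wedge q)$. This completes (S2). Hence $A\cong\mathbf A(\mathcal S)$ for a system $\mathcal S$.

**Morphisms.** A morphism of systems acts coordinatewise on triples. It preserves the operations by their defining formulas and Lemma 2.3. By (S5), distinct morphisms act differently.

Conversely, let $h:\mathbf A(\mathcal S)\to\mathbf A(\mathcal S')$ be a homomorphism. The formulas show that the positive elements of $\mathbf A(\mathcal S)$ are the triples $(p,p,\varnothing)$, and that these form a copy of $D$. They also give $\lambda x=s$, $\rho x=t$ and $mxm=(m,m,b)$.

So $h$ restricts to a homomorphism $f$ of bases. By Lemma 4.1, $h(p,p,b)=(fp,fp,g_pb)$ for a Boolean homomorphism $g_p$.

For $p\le q$ we have $q(p,p,b)q=(q,q,b\cap a(q))$. Hence $k_{pq}=(p,p,a(p)\setminus a(q))$ by Lemma 4.2(1). Since $h$ preserves products and the term $k_{pq}$,

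$$g_p(a(p)\cap a(q))=a'(fp)\cap a'(fq),\qquad g_pb=g_qb\ \text{ for } b\subseteq a(p)\cap a(q).$$

Both statements extend to arbitrary $p,q$ by passing through $p\vee q$ and using (S1). By (S5), the maps $g_p$ therefore glue to a homomorphism $g:\mathfrak B\to\mathfrak B'$ with $ga=a'f$.

Now $h(s,t,b)=(fs,ft,gb)$. The formula $\pi(b)=1\vee(p,\sigma p,a(p)\setminus b)$ gives $f\pi=\pi'g$. ∎

## 6. Proof of Theorem B

**Part 1.** Commutativity implies $\lambda=\rho$. Applied to $p^r$, this equation gives $p=\sigma p$. If $\sigma$ is the identity on $D$, all triples have $s=t$, and (3) is commutative.

If $p\ne\sigma p$, we may assume by symmetry that they differ in $D_\uparrow$. There the sequence $(\sigma^np)_{n\in\mathbb Z}$ is strictly increasing. So the orbit of $p$ is infinite. The elements $p\vee\dots\vee\sigma^np$ and $p\wedge\dots\wedge\sigma^{-n}p$, for $n\ge0$, form a chain of type $\mathbb Z$ in $D$.

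**Part 2.** For a token $c$ of a system, let $F_c$ and $I_c$ be the upward and downward closures of $\{p:c\in a(p)\}$. By (S1) and (S2), both are $\sigma$-invariant, $I_c$ is an ideal, and $F_c$ is a prime filter or all of $D$. Moreover,

$$F_c\cup I_c=D,\qquad F_c\cap I_c=\{p:c\in a(p)\}. \tag{10}$$

Put $\mathrm{born}(p)=\{c:p\in F_c\}$ and $\mathrm{dead}(p)=\{c:p\notin I_c\}$. The first map preserves joins and meets, and the second preserves joins. The set $\mathrm{born}(p)$ is the disjoint union of $\mathrm{dead}(p)$ and $a(p)$. Consider

$$\Theta(x)=(m,\ \mathrm{dead}(m)\cup b)=(m,\ \mathrm{born}(m)\setminus\bar b).$$

It takes values in the product of $D$ and a power set, which is a distributive lattice.

The first expression shows that $\Theta(xy)=\Theta(x)\vee\Theta(y)$. If $\Theta(x)=\Theta(y)$, then $xy=(s,t',b)$, so $x\mathrel{\mathcal D}y$. Thus the image of $\Theta$ is the greatest semilattice quotient.

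The second expression shows that, with $n=m\wedge m'$,

$$\Theta(x)\wedge\Theta(y)=\Theta\big(n,\,n,\,a(n)\setminus(\bar b\cup\bar b')\big).$$

So the image is a sublattice, and is therefore distributive. ∎

## 7. Constructing systems

For $p$ in a base, let $\min(p)$ be the set of prime filters minimal among those containing $p$. By Zorn's lemma, every prime filter containing $p$ includes a member of $\min(p)$. So $p\le q$ iff every member of $\min(p)$ contains $q$.

For a prime filter $F$, the prime filter theorem gives the standard equivalence

$$p-u\in F\iff\text{some prime filter }G\subseteq F\text{ contains }p\text{ and omits }u. \tag{11}$$

In particular, for $F\in\min(p)$ we have $p-u\in F$ iff $u\notin F$. It also follows that

$$\begin{aligned}
\min(p-u)&=\{F\in\min(p):u\notin F\},\\
\min(p)\cap\min(q)&=\{F\in\min(p):q\in F,\ q-p\notin F\}.
\end{aligned} \tag{12}$$

**Proposition 7.1.** *Let $D$ be a base and $C$ a finite set. For each $c\in C$, let $e_c=\sigma e_c$ be either $1$ or join-prime. Let $J_c$ be a $\sigma$-invariant ideal containing $e_c$ and every $p\not\ge e_c$. Put*

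$$a_0(p)=\{c\in C:e_c\le p\in J_c\},$$

$$a_1(p)=\{F\in\min(p):F\text{ is fixed and is not of the form }{\uparrow}e_c\}.$$

*Let $\mathfrak B$ be generated by the subsets of $C$ and the sets $a_1(p)$. Then $a(p)=a_0(p)\sqcup a_1(p)$ defines a system, in which $\pi(b)=\bigvee_{c\in b}e_c$ for $b\subseteq a_0(p)$.*

*Proof.* Axiom (S5) holds because $c\in a_0(e_c)$. Axiom (S1) and the first inclusion in (S2) follow directly from primeness.

For the second inclusion, let $c\in a_0(p)\setminus a_0(p\vee q)$. Then $q\notin J_c$, so $e_c\le q$ and $c\in a_0(p\wedge q)$. If $F\in\min(p)\setminus\min(p\vee q)$, then a smaller prime filter contains $q$, and so $F\in\min(p\wedge q)$.

For (S3), by (12) the sets $\min(p-u)$, $u\in D$, form a field of subsets of $\min(p)$ that contains every $\min(p)\cap\min(q)$. This field also contains $a_1(p)$, for two reasons.

* A filter $F\in\min(p)$ is fixed iff it contains $\sigma p\wedge\sigma^{-1}p$, since one of $\sigma F,\sigma^{-1}F$ is included in $F$.
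* It has the form ${\uparrow}e_c$ iff it contains $\bigvee\{e_c:e_c\le p\}$.

So each $b\subseteq a(p)$ in $\mathfrak B$ has the form $b_0\sqcup\min(u)$ with $b_0\subseteq C$ and $u\le p$. Put $v=u\vee\bigvee_{c\in b_0}e_c$. Any $q$ with $b\subseteq a(q)$ is above $v$, and $b\subseteq a(v)$ by (S1). Thus $\pi(b)=v$.

Assume the hypotheses of (S4), and suppose some $F\in\min(p)$ omits $q$. Then $F$ contains $\sigma p\wedge\sigma^{-1}p$, so it is fixed. Since $a_1(p)\subseteq a_1(q)$, it must be some ${\uparrow}e_c$. Now $p-e_c\notin F$, so $p-e_c\in J_c$ and $p\in J_c$. Hence $c\in a_0(p)\subseteq a_0(q)$, which gives $q\in F$, a contradiction. ∎

Taking $C=\varnothing$ proves **Theorem C**. We also obtain a complete invariant for the algebras constructed in [14].

**Corollary 7.2.** *Up to isomorphism, finite members of $\mathsf{IdInRL}$ correspond bijectively to finite posets $E$ equipped with a finite multiset of pairs $(e,K)$ such that:*

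* *$e$ belongs to $E$ or is a new least element $\bot$;*
* *$K$ is an up-set of $E$ lying strictly above $e$;*
* *every element of $E$ occurs as some $e$.*

*Proof.* Here $\sigma$ is the identity and $D$ is the lattice of down-sets of a finite poset $E$. Take the tokens to be the atoms of $\mathfrak B$. For a token $c$, write $F_c=\{p:e\in p\}$, with $e=\bot$ if $F_c=D$, and write $I_c=\{p:p\cap K=\varnothing\}$. By (10), $K$ lies strictly above $e$.

Axiom (S4), applied to $p={\downarrow}e$ and $q=p\setminus\{e\}$, shows that every $e\in E$ occurs. The converse is Proposition 7.1, with every $a_1(p)$ empty. Uniqueness follows from Theorem A. ∎

## 8. Proof of Theorem D

It suffices to decide whether a finite conjunction of equations and negated equations is satisfiable in $\mathsf{IdInRL}$. The unsatisfiable conjunctions are recursively enumerable, because the variety is finitely based. Following the classical strategy of McKinsey and Harrop, we enumerate the satisfiable ones. Our certificates are finite descriptions of possibly infinite models.

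### Diagrams

A *diagram* has a finite set $P$ of variables ranging over a base, a subset $P_0\subseteq P$, and finitely many set variables. *Set terms* are built from the set variables and the expressions $a(p)$, $p\in P_0$, using $\varnothing,\cup,\cap,\setminus$. There are finitely many constraints, of three kinds.

* **(a)** Constraints $p=1$, $p\ne1$, $q=\sigma p$, $u=p\wedge q$, $u=p\vee q$ and $u=p-q$.
* **(b)** Equations and negated equations between set terms, including an inclusion $b\subseteq a(p)$ for every set variable $b$.
* **(c)** Constraints $p=\pi(b)$, with $b$ a set term.

By Theorem A and the formulas for the operations, a conjunction is satisfiable iff one of finitely many computable diagrams is satisfiable in a system.

By (S1) and (S4), every system satisfies

$$p=\pi(a(p))\vee\big(p-(\sigma p\wedge\sigma^{-1}p)\big). \tag{13}$$

We add this equation for each $p\in P_0$, using auxiliary variables outside $P_0$. Fix the resulting diagram.

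### Tables and frames

A *table* consists of a finite set $C$, sets $H_c\subsetneq E_c\subseteq P$ for $c\in C$, and an assignment of subsets of $C$ to the set variables. Some $c$ with $E_c=P$ may be marked *initial*. We require that:

* the constraints (b) hold when $a(p)$ is read as $\{c:p\in E_c\setminus H_c\}$;
* $p\in E_c$ whenever $p=\pi(b)$ is a constraint and $c\in b$.

A *profile* is a weakly increasing or weakly decreasing sequence $w=(w_n)_{n\in\mathbb Z}$ of subsets of $P$, called its *letters*. Profiles are ordered by pointwise inclusion. They form a compact metrizable space in the product topology.

Given a table, a profile is *legal* if the following hold for all $n$.

* **(L1)** For a constraint $p=1$, we have $p\notin w_n$. For $q=\sigma p$, we have $q\in w_n$ iff $p\in w_{n-1}$. Membership in $w_n$ respects the meet and join constraints. For $u=p-q$, if $p\in w_n$ then $q\in w_n$ or $u\in w_n$.
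* **(L2)** For a constraint $p=\pi(b)$, if $p\in w_n$, then some noninitial $c\in b$ has $E_c$ included in every letter of $w$.

A *demand* of $w$ is a constraint $u=p-q$ together with a position $n$ such that $u\in w_n$. A *witness* for it is a profile $v\le w$ with $p\in v_n$ and $q\notin v_n$.

A *frame* is a shift-invariant set $W$ of legal profiles containing a witness for every demand of each member. It is *adequate* if the following hold.

* **(W1)** It contains the constant profile $E_c$ for every noninitial $c$.
* **(W2)** For each $c$ and $p\in H_c$, some $w\in W$ has $p\in w_0$ and all its letters included in $H_c$.
* **(W3)** For each constraint $p\ne1$, some $w\in W$ has $p\in w_0$.

**Lemma 8.1.** *The diagram is satisfiable iff some table has an adequate frame.*

*Proof.* Take a solution in a system, and identify variables with their values. Represent $\mathfrak B$ by the compact open subsets of its Stone space.

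For $c\in\bigcup_{p\in P_0}a(p)$, put $E_c=\{p\in P:p\in F_c\}$ and $H_c=\{p\in P:p\notin I_c\}$. Call $c$ initial if $F_c=D$. Keep one token for each occurring combination of these data and of memberships in the set variables. By (10), this gives a table.

To each prime filter $F$ assign the profile $w_n=\{p\in P:p\in\sigma^nF\}$. It is monotone because $F$ is rising or falling. Let $W$ be the set of these profiles. It is shift-invariant and satisfies (L1), and (11) supplies witnesses. The filters $F_c$ give (W1). The prime filter theorem gives (W3), and also (W2), by separating $p$ from the invariant ideal $I_c$.

For (L2), let a prime filter $G$ contain $p=\pi(b)$. It suffices to find $c\in b$ with $F_c\subseteq G$. If there is none, choose for each $c\in b$ an element $q_c\le p$ outside $G$ with $c\in a(q_c)$. Finitely many of the sets $a(q_c)$ cover $b$. The join $q$ of the corresponding $q_c$ is outside $G$, and $b\subseteq a(q)$ by (S1). So $p\le q$, a contradiction.

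Conversely, let $W$ be an adequate frame for a table. Let $D$ be the lattice of up-sets of $W$, with

$$U-V={\uparrow}(U\setminus V),\qquad \sigma U=\{w:(w_{n-1})_n\in U\}.$$

Each profile lies below one of its two unit shifts, so (2) holds. Interpret $p$ as $[p]=\{w:p\in w_0\}$. The constraints (a) hold by (L1), (W3) and the existence of witnesses.

Let $e_c$ be empty if $c$ is initial. Otherwise let it be the principal up-set of the constant profile $E_c$. Let $J_c$ consist of the up-sets containing no profile whose letters are all included in $H_c$. Since $H_c\subsetneq E_c$, these data satisfy the hypotheses of Proposition 7.1.

We have $e_c\le[p]$ iff $p\in E_c$. By (W2), $[p]\in J_c$ iff $p\notin H_c$. So $a_0([p])$ has the value prescribed by the table. For a constraint $p=\pi(b)$, the definition of a table and (L2) give $[p]=\bigvee_{c\in b}e_c$.

Let $p\in P_0$, and let $F\in\min([p])$ be fixed. Equation (13) holds with $a_0$ in place of $a$, and $F$ omits its second term. So $F$ contains some $e_c\le[p]$, and minimality gives $F={\uparrow}e_c$. Thus $a_1([p])=\varnothing$, and the constraints (b) hold.

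Finally, $\pi$ occurs in our diagrams only through Lemma 2.3 and (13). Its arguments are therefore contained in sets $a(p)$ with $p\in P_0$. So the formula for $\pi$ in Proposition 7.1 applies and gives the constraints (c). ∎

**Lemma 8.2.** *If a table has an adequate frame, it has one with finitely many shift orbits.*

*Proof.* Let $W^*$ be the union of all frames for the table. It is an adequate frame.

Legality is a closed condition, since $C$ is finite. A demand of a limit is eventually a demand of the approximating profiles, and their witnesses have a convergent subsequence. So the closure of a frame is a frame, and $W^*$ is closed.

For decreasing $w$, write $w_\infty$ for its least letter.

**Claim.** *For each $j\ge0$ there is $R_j\ge0$ with the following property. If $w\in W^*$ is decreasing and $|w_d|<j$, then some decreasing $w'\le w$ in $W^*$ agrees with $w$ on $(-\infty,d]$ and is constant on $[d+R_j,\infty)$.*

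The case $j=0$ is vacuous. Suppose $R=R_j$ works. By shifting, it suffices to treat $d=0$ and $w_0=J$ with $|J|=j$. We may assume there is a first position $e>0$ with $w_e\ne J$. By induction, applied at $e$, we may also assume that $w$ is constant on $[e+R,\infty)$.

Define a profile $T$ by

$$T_k=J\quad(k\le R),\qquad T_{R+1+k}=w_{e+k}\quad(k\ge0).$$

It is constant on $[2R+1,\infty)$, so only finitely many profiles $T$ arise as $w$ varies. One that arises for arbitrarily large $e$ is a limit of shifts of members of $W^*$, and so belongs to $W^*$. Hence there is $L\ge R+1$, independent of $w$, such that $e>L$ implies $T\in W^*$.

Put $R_{j+1}=L+R$. If $e\le L$, we are done. Suppose $e>L$. Then $T\in W^*$ and $T\le w$.

For every decreasing $v\in W^*$ with $v_0=J$ and $v_\infty\subseteq T_\infty$, let $v*T$ agree with $v$ on $(-\infty,0]$ and with $T$ on $[0,\infty)$. We show that adjoining all these profiles and their shifts to $W^*$ gives a frame.

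Condition (L1) holds because it concerns only consecutive letters. Condition (L2) is inherited from $v$: every variable occurring in $v*T$ occurs in $v$, and $v_\infty\subseteq T_\infty$.

A demand at $n\ge0$ is met by a witness for $T$, since $T\le v*T$. For a demand at $n<0$, take a witness $v'\le v$ in $W^*$. There are three cases.

1. If $v'$ is increasing, all its letters are included in $v_\infty\subseteq T_\infty$. So $v'\le v*T$.
2. If $v'$ is decreasing and $v'_0=J$, then $v'*T$ is one of the adjoined profiles and is a witness.
3. If $v'$ is decreasing and $v'_0\subsetneq J$, we may assume by induction that $v'$ is constant on $[R,\infty)$. Its letters are included in $J$ on $[0,R]$, and in $T_\infty$ from $R$ on. So $v'\le v*T$.

By maximality of $W^*$, it follows that $w*T\in W^*$. This profile is below $w$ and is constant on $[2R+1,\infty)$, which proves the claim.

Now put $R=R_{|P|+1}$. Let $K$ be the compact set of decreasing members of $W^*$ that are constant on $[R,\infty)$. By the claim, every decreasing member of $W^*$ lies above a member of $K$ with the same letter at $0$.

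Each $v\in K$ is constant on some $(-\infty,-i]$ with $i\ge0$. The members of $K$ agreeing with $v$ on $[-i,R]$ form a neighbourhood of $v$. They all lie above $v$ and have the same letter at $0$. Finitely many such neighbourhoods cover $K$.

The same argument, with $\mathbb Z$ reversed, applies to increasing profiles. We obtain a finite set $V\subseteq W^*$ such that every $w\in W^*$ lies above some $v\in V$ with $v_0=w_0$.

Take all shifts of members of $V$, together with the constant members of $W^*$. Any profile needed as a witness, or for (W2) or (W3), can be replaced by one from this set that lies below it and has the same letter at the relevant position. So this set is an adequate frame. ∎

A profile is specified by finitely many letters and jump positions. Given a table and finitely many profiles, the assertion that their shifts form an adequate frame is a sentence of Presburger arithmetic, and so is decidable. By Lemmas 8.1 and 8.2, the satisfiable diagrams are recursively enumerable. This proves Theorem D. ∎

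The compactness argument gives no complexity bound, and we leave the complexity of the decision problem open.
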